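# The smallest barriers for the prime number race with three players

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every three-way prime number race we determine the least number of hypothetical zeros of Dirichlet $L$-functions, off the critical line and far from the real axis, that will exclude one of the six orderings. The number is 2, except for three explicit families of races, for which it is 3.

## 1. Introduction

For $(a,q)=1$, write $\pi_{q,a}(x)$ for the number of primes up to $x$ in the class $a \bmod q$. The Shanks–Rényi problem asks whether every ordering of these functions occurs for arbitrarily large $x$. Littlewood [L] and Knapowski and Turán [KT] treated many races with two players. For more players, Kaczorowski [K] obtained partial results from the Riemann Hypothesis for the $L$-functions modulo $q$ (ERH$_q$). Rubinstein and Sarnak [RS] obtained all orderings by assuming in addition that the ordinates of the zeros are linearly independent.

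Ford and Konyagin [FK1] showed that in any race with three players, finitely many zeros off the critical line could suppress an ordering. They called such a configuration a barrier, and they showed that three zeros suffice for most races. More precisely, let $D=(q,a_1,a_2,a_3)$, where the $a_j$ are distinct reduced residues. Their constructions use two zeros if some character takes exactly two values on the $a_j$, and at most 14 zeros if some quotient $a_i/a_j$ ($i\ne j$) has order outside $\{3,7,13,21\}$. Their general construction uses zeros of high multiplicity and gives no bound for the size. The sequels [FK2], [FKL] construct barriers for other statements about races. Here we find the exact minimum size for every $D$.

We use the definition of a barrier from [FK2], which involves only the main terms of the explicit formula. A *system* $\mathcal B$ is a nonempty finite list of pairs $(\chi,\rho)$, where $\chi$ is a non-principal character modulo $q$, $\frac12<\Re\rho\le1$ and $\Im\rho>0$. Repetitions are allowed, and $|\mathcal B|$ is the length of the list. Let $\sigma_0$ be the least of the numbers $\Re\rho$, and put
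$$
M_a(x)=-2\Re\sum_{(\chi,\rho)\in\mathcal B}\overline\chi(a)f(\rho),\qquad
f(\rho)=\frac{x^\rho}{\rho\log x}+\frac1\rho\int_2^x\frac{t^{\rho-1}}{\log^2t}\,dt\sim\frac{x^\rho}{\rho\log x}.
$$
The system *excludes* the ordering $(a_1,a_2,a_3)$ if, for all functions
$$
F_j(x)=M_{a_j}(x)+o(x^{\sigma_0}/\log x), \tag{1.1}
$$
the inequalities $F_1(x)>F_2(x)>F_3(x)$ fail for every large $x$. It is a *barrier* for $D$ if it excludes one of the six orderings.

Suppose that $\mathcal B$ lists all zeros of the non-principal $L$-functions with $\Re s\ge\sigma_0$ and $\Im s\ge0$. Then, by [FK2, Corollary 1.2], the functions $\phi(q)\pi_{q,a_j}(x)$ satisfy (1.1) after a common term is subtracted. Thus a barrier has the effect on the primes required in [FK1].

Let $b(D)$ be the least $n$ such that, for all $\tau>0$ and $\sigma>\frac12$, there is a barrier for $D$ with $|\mathcal B|\le n$ whose members satisfy $\Re\rho\le\sigma$ and $\Im\rho>\tau$.

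**Theorem 1.** *We have $b(D)=3$ if $\{a_1,a_2,a_3\}$ has one of the following forms, where $\eta^2\equiv1\pmod q$:*

1. *$\{a,ag,ag^2\}$, with $g$ of order $3$;*
2. *$\{\eta g^{-1},\eta,\eta g\}$, with $g$ of order $5$;*
3. *$\{\eta,\eta g,\eta g^2\}$, with $g$ of order $7$.*

*For every other $D$ we have $b(D)=2$. In all cases the minimum is attained with simple zeros.*

Examples of the three families are $\{1,2,4\}\bmod 7$, $\{1,3,4\}\bmod 11$ and $\{1,7,20\}\bmod 29$. The quotients $a_i/a_j$ do not determine $b(D)$, since $\{1,3,9\}\bmod 11$ needs only two zeros. Two zeros suffice for all races modulo $q$ exactly when $(\phi(q),105)=1$.

In November 2026 Alpöge announced a proof of ERH$_q$ for all $q$; see [Liu] for a written account. Granting this, no barrier consists of actual zeros of Dirichlet $L$-functions. Theorem 1 is a statement about the sums $M_a$ and is independent of that result. In section 6 we note that, on ERH$_q$, our barriers are realized by sets of primes of relative density one.

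Systems of two zeros are governed by the functions
$$
G_a(t)=\Im\Big(\chi_1(a)e^{it}+\frac1r\chi_2(a)e^{irt}\Big). \tag{1.2}
$$
For an even positive integer $r$, we say that $(\chi_1,\chi_2,r)$ *blocks* the triple if, after some relabeling, no real $t$ satisfies $G_{a_1}(t)\ge G_{a_2}(t)\ge G_{a_3}(t)$.

**Lemma 1.1.** *Always $b(D)\ge2$. If some $(\chi_1,\chi_2,r)$ blocks the triple, then $b(D)=2$.*

*Proof.* Let $\mathcal B$ consist of $(\chi_1,\sigma_0+i\gamma)$ and $(\chi_2,\sigma_0+ir\gamma)$, where $r\ge1$ is real. With $t=-\gamma\log x$ we have
$$
\frac{\gamma\log x}{2x^{\sigma_0}}M_a(x)=\Im\Big(c_1\chi_1(a)e^{it}+\frac{c_2}r\chi_2(a)e^{irt}\Big)+o(1), \tag{1.3}
$$
where $c_1=(1+i\sigma_0/\gamma)^{-1}$ and $c_2=(1+i\sigma_0/(r\gamma))^{-1}$. If $(\chi_1,\chi_2,r)$ blocks, then $\min(G_{a_1}-G_{a_2},G_{a_2}-G_{a_3})$ has a negative upper bound. Hence $\mathcal B$ is a barrier for all large $\gamma$.

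With only one harmonic present, both differences change sign under $t\mapsto t+\pi$. So the second is nonnegative at some zero of the first, and suitable error terms in (1.1) produce the ordering for arbitrarily large $x$. This proves $b(D)\ge2$. It also shows that blocking characters are non-principal. ∎

Section 2 proves that $b(D)\le3$ for every $D$. Section 3 blocks most of the remaining triples with $\chi_2=\chi_1^r$ and $4\le r\le14$. Section 4 treats the other non-exceptional triples with $r=2$. Section 5 proves the lower bound for the three families. All numbers in the tables are rounded values of explicit elementary expressions or of roots of the monotone equation (3.1).

We write $e(z)=e^{2\pi iz}$. From section 3 on, angles are in degrees, except when we differentiate or write $\pi$. The distance from $\psi$ to $180\mathbb Z$ is denoted by $\|\psi\|$.

## 2. First construction

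The next lemma extends [FK1, Lemma 2.1], which is the case $\lambda=1$, and uses the same mechanism. The new point is that the dominant zeros need not leave two players tied.

**Lemma 2.1.** *Let $S$ be a set of non-principal characters and put $z_j=\sum_{\chi\in S}\overline\chi(a_j)$. Suppose that $Z=z_1-z_2\ne0$ and $z_3-z_2=\lambda Z$ with $\lambda>0$. Then $b(D)\le|S|+1$.*

*Proof.* By orthogonality there is a character $\chi'$, necessarily non-principal, with
$$
W=\lambda\overline{\chi'}(a_1)+(1-\lambda)\overline{\chi'}(a_2)-\overline{\chi'}(a_3)\ne0.
$$
Take $\frac12<\sigma_2<\sigma_1<\min(\sigma,1)$, $\rho_1=\sigma_1+i\gamma$ and $\rho_2=\sigma_2+2i\gamma$. Let $\mathcal B$ consist of $(\chi',\rho_2)$ and the pairs $(\chi,\rho_1)$ with $\chi\in S$. For functions satisfying (1.1),
$$
F_1-F_2=-2\Re(Zf(\rho_1))+O(x^{\sigma_2}),\qquad F_2-F_3=2\lambda\Re(Zf(\rho_1))+O(x^{\sigma_2}).
$$
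Let $x\to\infty$ through values at which these differences have the same sign. Then $\Re(Zx^{i\gamma}/\rho_1)\to0$, so $x^{2i\gamma}\to-\overline Z\rho_1/(Z\overline{\rho_1})$. Consequently
$$
\lambda(F_1-F_2)+(F_2-F_3)=\frac{2x^{\sigma_2}}{\log x}(K+o(1)),\qquad K=\Re\frac{W\overline Z\rho_1}{Z\overline{\rho_1}\rho_2}.
$$
The argument of $\rho_1/(\overline{\rho_1}\rho_2)$ is $\frac\pi2-(2\sigma_1-\frac12\sigma_2)/\gamma+O(\gamma^{-3})$. It approaches its limit without attaining it, so $K\neq0$ for all large $\gamma$. The system excludes $(a_1,a_2,a_3)$ if $K<0$ and $(a_3,a_2,a_1)$ if $K>0$. ∎

Call a triple in a finite abelian group *cyclic of order $m$* if each of $a_1/a_2$, $a_2/a_3$, $a_3/a_1$ generates the same subgroup $H$, of order $m$. Such an $m$ is odd. Otherwise the quadratic character of $H$ would equal $-1$ at three elements whose product is $1$.

**Corollary 2.2.** *For every $D$ we have $b(D)\le3$. If the triple is not cyclic, then $b(D)=2$.*

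*Proof.* If the triple is not cyclic, some character $\chi$ is trivial on one quotient but not on another. Label so that $\chi(a_1)=\chi(a_3)\ne\chi(a_2)$, and take $S=\{\chi\}$.

If the triple is cyclic, a character $\chi$ that is non-trivial on $H$ takes three distinct values on it. Their real parts are not all equal, so one of them is strictly the largest or strictly the smallest. Label the corresponding residue $a_2$, and take $S=\{\chi,\overline\chi\}$. ∎

## 3. Second construction

Blocking makes sense in any finite abelian group, and a triple can be blocked if its image in a quotient group can. If $m'>1$ divides $m$, then factoring out the $m'$-th powers in $H$ gives a cyclic triple of order $m'$. Every odd $m\ge9$ has a divisor which is a prime $\ge11$ or lies in $\{9,15,21,25,35,49\}$. In this section we may therefore assume that $m$ is a prime or one of these six numbers.

A cyclic triple has *type* $(u,v;m)$ if it equals $\{ag^{-u},a,ag^v\}$ for some $a$ and some generator $g$ of $H$. Then $(uv(u+v),m)=1$. A triple of type $(1,1;m)$ is a *progression*.

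**Lemma 3.1.** *The triple is a progression, or it has a type with $1\le u<v$, $(u,v)=1$ and $u^2+uv+v^2\le m$.*

*Proof.* Start from any type $(u_0,v_0;m)$. The vectors congruent modulo $m$ to a multiple $k(u_0,v_0)$ form a lattice of index $m$ in $\mathbb Z^2$. By Hermite's bound for binary forms, it contains a nonzero $(u,v)$ with $u^2+uv+v^2\le m$.

Put $d=(k,m)$. Clearly $d\ne m$, so $u$, $v$, $u+v$ are nonzero multiples of $d$, and $3d^2\le m$. For our values of $m$ this forces $d=1$. Changing the generator gives the type $(u,v;m)$ and lets us remove any common factor of $u$ and $v$. Finally, translate and reflect the exponents $-u,0,v$ so that $1\le u\le v$. This preserves $u^2+uv+v^2$. ∎

Let $r\ge4$ be even and $0<\delta\le90$. Define $\varepsilon=\varepsilon_r(\delta)\in(-90/r,90/r)$ and $h_r$ by
$$
\frac{\sin\varepsilon}{\cos r\varepsilon}=\lambda_r(\delta):=\frac{\sin r\delta}{r\sin\delta},\qquad h_r(\delta)=\delta+\varepsilon_r(\delta). \tag{3.1}
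$$
A pair $\delta<\delta'$ is *good* if, for some $r$, we have $h_r(\delta)>h_r(\delta')$ and
$$
|\lambda_r(\delta)|,\ |\lambda_r(\delta')|\le0.94\sin(180/r). \tag{3.2}
$$

**Lemma 3.2.** *If $\chi(a_1/a_2)=e(\delta/180)$ and $\chi(a_3/a_2)=e(\delta'/180)$ for a good pair, then $(\chi,\chi^r,r)$ blocks the triple.*

*Proof.* With $s=t+\arg\chi(a_2)$,
$$
G_{a_1}-G_{a_2}=2\sin\delta\,\big(\cos(s+\delta)+\lambda_r(\delta)\cos r(s+\delta)\big).
$$
We have $y/180>0.94|\cos y|$ for $90\le y\le180$. By (3.2) and the concavity of the sine, it follows that $|\sin\varepsilon|>|\lambda_r(\delta)\cos r\varepsilon|$ for $90/r\le|\varepsilon|\le90$.

Hence $G_{a_1}-G_{a_2}$ has just two zeros in a period. It is positive on the arc with center $-\delta$ and half-length $90+(-1)^{r/2}\varepsilon_r(\delta)$. The same holds for $G_{a_3}-G_{a_2}$ with $\delta'$. The half-lengths differ by more than $\delta'-\delta$, so the closure of one arc lies inside the other. This rules out one of the weak orderings with $a_2$ in the middle. ∎

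A similar comparison of arcs, with $r=2$ and a multiple zero, is used in [FK1, Lemma 3.5].

**Lemma 3.3.** *For each row of the following table, every pair $\delta<\delta'$ with $\delta\in[p_0,p_2]$ and $\delta'\in[p_1,p_3]$ is good.*

| row | $r$ | $p_0,\ p_1,\ p_2,\ p_3$ | $h_r(p_0),\ h_r(p_1),\ h_r(p_2),\ h_r(p_3)$ |
|---|---|---|---|
| 1 | 14 | 11, 11.5, 13.5, 15 | 15.43, 15.39, 11.18, 10.84 |
| 2 | 12 | 12, 14, 14, 22.5 | 17.50, 17.21, 17.21, 17.12 |
| 3 | 12 | 13, 13.5, 16, 17 | 17.73, 17.62, 13.06, 12.78 |
| 4 | 10 | 14, 17, 17, 26 | 20.48, 19.96, 19.96, 19.85 |
| 5 | 10 | 15, 16, 19, 21.5 | 20.83, 20.78, 16.28, 16.15 |
| 6 | 10 | 15, 16, 19.7, 20 | 20.83, 20.78, 15.82, 15.76 |
| 7 | 8 | 16, 21.5, 22, 30.2 | 24.28, 24.05, 23.31, 23.19 |
| 8 | 8 | 17, 21, 21, 31.7 | 24.83, 24.63, 24.63, 24.57 |
| 9 | 8 | 19, 19.7, 23, 28.2 | 25.44, 25.39, 21.74, 21.62 |
| 10 | 8 | 19, 19.7, 24, 26 | 25.44, 25.39, 20.72, 20.49 |
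| 11 | 6 | 19, 30.1, 30.1, 37.5 | 29.99, 29.90, 29.90, 29.80 |
| 12 | 6 | 22, 28.2, 28.2, 40 | 31.82, 31.73, 31.73, 31.68 |
| 13 | 4 | 32, 45, 45, 53 | 45.10, 45.00, 45.00, 44.94 |
| 14 | 4 | 34.2, 42.8, 45, 53 | 46.07, 45.95, 45.00, 44.94 |
| 15 | 4 | 35.9, 41.3, 41.6, 55.4 | 46.60, 46.49, 46.40, 46.14 |

*Proof.* On $(0,360/r]$ the function $\lambda_r$ decreases to a minimum and then increases. For $r=4,6,8,10,12$ the minimum is $-0.272$, $-0.239$, $-0.229$, $-0.225$, $-0.222$. The function $\lambda_{14}$ decreases on $[11,15]$ to $-0.138$. For $r=4,6,\dots,14$, the value of $\lambda_r$ at the least $p_0$ in the table is
$$0.372,\quad 0.468,\quad 0.357,\quad 0.266,\quad 0.236,\quad 0.164,$$
while $0.94\sin(180/r)$ is
$$0.665,\quad 0.470,\quad 0.360,\quad 0.290,\quad 0.243,\quad 0.209.$$
This gives (3.2).

Put $y=\delta-\varepsilon$. Differentiating (3.1) gives
$$
h_r'(\delta)=\frac{\sin y+\cos ry}{\sin\delta\cos\varepsilon+\sin r\delta\sin r\varepsilon}.
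$$
The denominator is positive, because $\varepsilon$ has the sign of $\sin r\delta$. For $90/r\le\delta\le360/r$ we have $0<y<450/r$. In this range the numerator is negative between $90/(r-1)$ and $270/(r+1)$, and positive outside that interval. At either of these two values $y'=2-h_r'=2$, so $y$ passes each at most once. Thus $h_r$ increases, then decreases, then increases.

In each row $h_r(p_0)>h_r(p_1)$ and $h_r(p_2)>h_r(p_3)$. Therefore $h_r>h_r(p_1)$ on $[p_0,p_1)$, $h_r$ is strictly decreasing on $[p_1,p_2]$, and $h_r<h_r(p_2)$ on $(p_2,p_3]$. The lemma follows. ∎

Combining rows, we see that a pair $\delta<\delta'$ is good in each of the following ranges:
$$
\begin{array}{c|cccccccc}
\delta\in&[11.5,12]&[12,14]&[14,16]&[16,17]&[17,19]&[19,22]&[22,23]&[23,24]\\
\delta'\le&15&22.5&26&30.2&31.7&37.5&40&26\\
\text{rows}&1&1,2,3&3,4&5,7&5,8&6,7,9,11&9,12&10
\end{array}\tag{3.3}
$$
In particular, it is good if
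$$
12\le\delta\le23,\qquad\delta<\delta'\le\tfrac85\delta. \tag{3.4}
$$

**Lemma 3.4.** *A triple with a type $u<v$ as in Lemma 3.1 can be blocked, except possibly for the types $(1,2;7)$, $(1,2;13)$ and $(2,3;19)$.*

*Proof.* Put $n=u+v$. For any integer $k$ there is a character with $\chi(g)=e(k/m)$. Let $\xi=180k/m$. By Lemma 3.2, it suffices to find $k$ for which one of
$$
\pm(-u\xi,v\xi),\qquad\pm(u\xi,n\xi),\qquad\pm(v\xi,n\xi),
$$
reduced modulo 180 and put in increasing order, is good.

Given $0<l<n$, solve $vj\equiv l\pmod n$ and write $\xi=180j/n+y$. The first pair becomes
$$
(p-uy,\ p+vy),\qquad p=180l/n. \tag{3.5}
$$
Here $y$ runs through a coset of $(180/m)\mathbb Z$, and $y\ne0$ because $(m,n)=1$.

**Case I.** $u/v\le3/5$. Use $(\delta,\delta')=(v\xi,n\xi)$. By (3.3), (3.4) and row 12, this pair is good for $12\le\delta\le24$ when $u/v\ge1/4$, and for $11.5\le\delta\le23$ when $u/v<1/4$. Some multiple of $180v/m$ lies in the stated interval unless $m<7.5v$ or $m<180v/23$, respectively.

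Since $m\ge u^2+uv+v^2$, only $(1,2;7)$, $(1,2;13)$ and the following types remain.

| type | $k$ | row | type | $k$ | row |
|---|---|---|---|---|---|
| $(1,2;11)$ | 1 | 13 | $(1,4;23)$ | 5 | 12 |
| $(1,3;13)$ | 1 | 15 | $(1,4;29)$ | 1 | 12 |
| $(1,3;17)$ | 4 | 13 | $(1,5;31)$ | 1 | 11 |
| $(1,3;19)$ | 5 | 13 | $(1,5;37)$ | 1 | 12 |
| $(1,4;21)$ | 1 | 14 | $(1,6;43)$ | 1 | 12 |

**Case II.** $u/v>3/5$ and $n\ge12$. In (3.5) take $|y|\le90/m<120/n^2$. Then
$$
p-75/n<\delta<p<\delta'<\delta+120/n.
$$
If $n\ge16$, there is an $l\ge2$ with $180l/23\le n\le(180l-75)/12$, and (3.4) holds. Four pairs $(u,v)$ have $n\le15$.

- For $(7,8)$ take $l=2$. Then $19<\delta<24$, and $\delta'<26$ if $\delta>23$. So (3.3) applies.
- For $(5,8)$ and $(6,7)$ take $l=3$. Then $p=41.53\ldots$ and $v|y|<5.6$. So row 15 applies.
- For $(5,7)$ take $l=3$ and use row 13.

**Case III.** $(u,v)=(2,3)$. By (3.3) and row 12, the pair $(3\xi,5\xi)$ is good when $3\xi$ lies in $[12,13.5]\cup[14,15.6]\cup[16,24]$. For $m=23,29,31,37,41,43$ take $k=1$. For $m\ge45$ some multiple of $540/m$ lies in $[16,24]$. This leaves $m=19$.

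**Case IV.** $(u,v)=(3,4)$. With $l=1$, the pair (3.5) is good for $0.63\le y\le2.23$, by (3.3) and row 12. This settles $m\ge113$. The same ranges contain a pair for each of the following choices:

- $k=1$ for $m=37,41,43,59$;
- $k=2$ for $m=71,73,83,89,97$;
- $k=3$ for $m=101,103,107,109$;
- $k=14,14,18,18,23$ for $m=47,53,61,67,79$, respectively.

**Case V.** $(u,v)=(4,5)$. With $l=1$, (3.3) applies to (3.5) for $0<|y|\le1.2$. This settles $m\ge75$. For $m=67,71,73$ take $k=15,16,16$ and use (3.3). For $m=61$ take $k=27$ and use row 15.

**Case VI.** $(u,v)=(5,6)$. With $l=1$, (3.3) applies to (3.5) whenever both entries are at least 12. This is an interval of $y$ of length $1.6$, which settles $m\ge113$. For $m=97,101,103,107,109$ take $k=18,18,19,2,2$ and use (3.3). ∎

## 4. Third construction

We now study the closed curve $(G_{a_1}-G_{a_2},\,G_{a_2}-G_{a_3})$. In each case below, a shift of $t$ and an invertible linear map turn it into
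$$
Q(s)=\cos s+\mu\cos(rs+\psi)+i\big(\sin s+\nu\sin(rs+\psi)\big). \tag{4.1}
$$
The next lemma is a form of Bohl's count [B] of the roots of a trinomial in a disc.

**Lemma 4.1.** *Let $r$ be even and $\mu>1>|\nu|$. Define $y_0\in(0,90)$ and $\Omega$ by*
$$
\sin^2y_0=\frac{\mu^2-1}{\mu^2-\nu^2},\qquad\Omega=y_0-r\arcsin(\nu\sin y_0).
$$
*If $\psi\not\equiv\pm\Omega\pmod{180}$, then $Q$ does not vanish, and its winding number about $0$ is*
$$
w=1-\operatorname{sgn}(\Omega)\,\#\{j\in\mathbb Z:|\psi+180j|<|\Omega|\}.
$$
*In particular, $w=0$ if $\|\psi\|<\min(\Omega,180-\Omega)$.*

*Proof.* Put $y=rs+\psi$ and $A(y)=\arcsin(\nu\sin y)$. Then $\Im Q=0$ exactly when $s\equiv-A(y)$ or $s\equiv180+A(y)\pmod{360}$.

Points of the first kind correspond to solutions of $y+rA(y)\equiv\psi\pmod{360}$. There $\Re Q=\mu\cos y+\cos A(y)$, which is negative for $180-y_0<y<180+y_0$. Over this interval $y+rA(y)$ goes from $180-\Omega$ to $180+\Omega$.

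Points of the second kind correspond to solutions of $y-rA(y)\equiv\psi\pmod{360}$. There $\Re Q=\mu\cos y-\cos A(y)$, which is negative for $y_0<y<360-y_0$. Over this interval $y-rA(y)$ goes from $\Omega$ to $360-\Omega$.

Zeros of $Q$ arise only from the endpoints of the two intervals. At the points in question, $\frac{d}{ds}\Im Q=\pm\cos A(y)\,(1\pm rA'(y))$, with the upper signs for the first kind. Counting crossings of the negative real axis, downward ones positively, gives the formula. A small change of $\psi$ removes any tangencies. ∎

When $r=2$, each difference $G_{a_i}-G_{a_j}$ is, after a shift, a multiple of
$$
\cos s+\tfrac12\kappa\cos(2s+\vartheta),\qquad\kappa=\frac{|\chi_2(a_i)-\chi_2(a_j)|}{|\chi_1(a_i)-\chi_1(a_j)|}.
$$

**Lemma 4.2.** *Let $r=2$. Suppose that the curve avoids $0$ and has winding number $0$, and that two of the three differences satisfy*
$$
4(\kappa^2-1)^3<27\kappa^2\cos^2\vartheta, \tag{4.2}
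$$
*as is automatic when $\kappa<1$. Then $(\chi_1,\chi_2,2)$ blocks the triple.*

*Proof.* A multiple zero $s$ gives $\kappa^2=1+3\cos^2s$ and $\kappa\cos\vartheta=-2\cos^3s$, and hence equality in (4.2). Inequality (4.2) persists as $\kappa$ decreases to $0$. So each of the two differences, $U$ and $V$, has exactly two zeros in a period, both simple.

If these zeros interlaced, the winding number would be $\pm1$. Hence $V$ has no zero on one of the arcs $\{U\ge0\}$, $\{U\le0\}$. The curve $(U,V)$ then misses a closed quadrant, and each such quadrant contains a weak ordering. ∎

Let $a$ be a member of the triple and put $\varphi=\arg(\chi_2\chi_1^{-r})(a)$. If $a^2\notin H$, the characters trivial on $H$ take at $a^2$ all $N$-th roots of unity for some $N\ge2$. Multiplying $\chi_2$ by one of them, we can bring $\varphi$ within $45$ of any given value modulo 180. If $a^2\in H$, then $a=\eta g^c$ with $\eta^2=1$ and $c\in\mathbb Z$, because $m$ is odd.

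Consider a progression $\{ag^{-1},a,ag\}$. Let $\theta=\arg\chi_1(g)$, $\theta'=\arg\chi_2(g)$ and $s=t+\arg\chi_1(a)$. Then
$$
\begin{aligned}
\frac{G_{ag}-G_{a/g}}{2\sin\theta}&=\cos s+\mu_1\cos(rs+\varphi),&\mu_1&=\frac{\sin\theta'}{r\sin\theta},\\
\frac{2G_a-G_{ag}-G_{a/g}}{2(1-\cos\theta)}&=\sin s+\mu_2\sin(rs+\varphi),&\mu_2&=\frac{1-\cos\theta'}{r(1-\cos\theta)}.
\end{aligned}\tag{4.3}
$$
Thus Lemma 4.1 applies, with $\psi$ taken modulo 180 and
$$
(\mu,\nu,\psi)=\begin{cases}(|\mu_1|,\ \mu_2\operatorname{sgn}\mu_1,\ \varphi)&\text{if }|\mu_1|>1>\mu_2,\\ (\mu_2,\ \mu_1,\ \varphi+90)&\text{if }\mu_2>1>|\mu_1|.\end{cases}\tag{4.4}
$$
For $r=2$, the *outer* difference $G_{ag}-G_{a/g}$ has $\kappa=2|\mu_1|$ and $\vartheta\equiv\varphi$. The two *inner* differences $G_{ag^{\pm1}}-G_a$ have $\kappa=|\sin\frac{\theta'}2/\sin\frac\theta2|$ and $\vartheta\equiv\varphi\pm(\frac{\theta'}2-\theta)\pmod{180}$.

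**Lemma 4.3.** *Every progression not listed in Theorem 1 can be blocked.*

*Proof.* We take $r=2$.

**Case I.** $m\ge9$. Put $\omega=180/m\le20$. Choose $\chi$ with $\chi(g)=e(1/m)$, and choose $j\in\{1,2\}$ with $\|j\arg\chi(a)\|\le60$. Let $\chi_1=\chi^{(m-1)/2}$ and $\chi_2=\chi_1^2\chi^{-j}$. Then $\theta=180-\omega$, $\theta'=-2(j+1)\omega$ and $\|\varphi\|\le60$. Both inner differences have $\kappa\le\sin3\omega/\cos\frac\omega2<1$. Also
$$
\mu=\frac{\sin2(j+1)\omega}{2\sin\omega},\qquad\nu=-\frac{\sin^2(j+1)\omega}{1+\cos\omega}.
$$
It suffices to show that $60<\Omega<120$.

Let $j=2$. For $m=9,11$ we get $\Omega=68.9,\ 84.6$. For $m\ge13$ we have $\mu>2$ and $|\nu|<\frac14$, so $60<y_0<\Omega<120$.

Let $j=1$, and put $z=\cos\omega$. Then $\mu=2z(2z^2-1)\in(1.439,2)$ and $|\nu|=4z^2(1-z)<\frac14$, so $\Omega<120$. Put $y_1=\arccos(1/\mu)\le y_0$. In radians,
$$
\Omega\ge y_1+2|\nu|\sin y_1,\qquad\frac\pi3-y_1\le\frac{1/\mu-1/2}{\sin y_1}.
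$$
So it is enough that $1-\mu/2<2|\nu|(\mu-1/\mu)$. After division by $1-z$, this reads $1+2z+2z^2<8z^2(\mu-1/\mu)$. The left side is at most $5$ and the right side exceeds $5.2$.

**Case II.** $m=5$. Take $\theta=72$ and $\theta'=-144$. Then $\mu_1=-0.309$, $\mu_2=1.309$ and $\Omega=65.3$, so $w=0$ when $\|\varphi\|\ge25$. We can arrange this if $a^2\notin H$. If $a=\eta g^c$ with $5\nmid c$, then $\|\varphi\|\ge36$.

The outer difference has $\kappa<1$. For the inner ones $\kappa=1.618$, and (4.2) holds if $\cos^2\vartheta>0.24$. Their phases are $\varphi\mp144$, so one of them has $\cos^2\vartheta\ge\sin^236>0.34$. The remaining case $a=\eta$ is family 2.

**Case III.** $m=7$. Take $(\theta,\theta')=\frac{360}7(3,-2)$. Then $\mu_1=-1.123$, $\mu_2=0.322$ and $\Omega=46.0$, and both inner differences have $\kappa<1$. This settles $a^2\notin H$. It also settles $a=\eta g^c$ with $c=0,\pm3$, where $\|\varphi\|\le180/7$.

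For $c=\pm2$ take $(\theta,\theta')=\frac{360}7(1,-2)$. Then $\mu_1=-0.623$, $\mu_2=1.623$, $\Omega=122.8$ and $\|\psi\|=38.6$, so $w=0$. The outer difference has $(\kappa,\cos^2\vartheta)=(1.247,0.389)$, and one inner difference has $(1.802,0.812)$. Both satisfy (4.2). The remaining cases $c=\pm1$ form family 3. ∎

**Lemma 4.4.** *Triples of types $(1,2;7)$, $(1,2;13)$ and $(2,3;19)$ can be blocked.*

*Proof.* Multiply the exponents by $-1$, $6$, $-4$, respectively, and translate them. The triple becomes $\{a,ag^d,ag^{d+1}\}$ with $(m,d)=(7,2),(13,5),(19,7)$. Take $r=2$, $\chi_1(g)=e(1/m)$ and $\chi_2(g)=e(l/m)$. Define $\alpha,\beta$ by
$$
\tfrac12\big(e(lj/m)-1\big)=\alpha\big(e(j/m)-1\big)+\beta\big(e(-j/m)-1\big)\qquad(j=d,\ d+1).
$$
With $s=t+\arg\chi_1(a)$, for these $j$ we have
$$
G_{ag^j}-G_a=\Im\Big(\big(e(j/m)-1\big)\big(e^{is}+\alpha e^{i(2s+\varphi)}-\overline\beta e^{-i(2s+\varphi)}\big)\Big).
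$$
A rotation and a shift of $s$ turn the last factor into (4.1), with
$$
\mu=|\alpha|+|\beta|,\qquad\nu=|\alpha|-|\beta|,\qquad\psi\equiv\psi_0+\varphi,\qquad\psi_0\equiv\tfrac12(3\arg\alpha-\arg\beta+180)\pmod{180}.
$$
We use the following values of $l$. In each line both differences $G_{ag^j}-G_a$ have $\kappa<1$.

| $m$ | $l$ | $\mu$ | $\nu$ | $\Omega$ | $\psi_0$ |
|---|---|---|---|---|---|
| 7 | 3 | 1.207 | −0.207 | 48.2 | 81.1 |
| 7 | −3 | 1.207 | 0.207 | 21.1 | 37.5 |
| 13 | −6 | 2.156 | −0.283 | 92.6 | 7.4 |
| 13 | −5 | 1.978 | 0.105 | 49.4 | −3.8 |
| 19 | 5 | 2.381 | −0.082 | 73.7 | 25.3 |
| 19 | −9 | 3.236 | −0.271 | 102.6 | 13.5 |

We need $\|\psi\|<\min(\Omega,180-\Omega)$. If $a^2\notin H$, the first line for each $m$ suffices, since this minimum exceeds 45. Otherwise $a=\eta g^c$ and $\psi\equiv\psi_0+360(l-2)c/m\pmod{180}$.

For $m=7$, writing $g=g_1^2$ replaces $c$ by $2c+4$, so we may assume $c\in\{2,3,5\}$. For $c=2,5$ take $l=3$, which gives $\|\psi\|=3.9,\ 21.8$. For $c=3$ take $l=-3$, which gives $\|\psi\|=13.9$.

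For $m=13$, the value $l=-6$ works unless $c\equiv-2$. In that case $l=-5$ gives $\|\psi\|=23.9$.

For $m=19$, the value $l=5$ works unless $c\equiv1,-2,-5$. In those cases $l=-9$ gives $\|\psi\|=14.9,\ 70.3,\ 24.4$. ∎

Lemma 1.1, Corollary 2.2 and Lemmas 3.1, 3.4, 4.3 and 4.4 show that $b(D)=2$ outside the three families.

## 5. Races that need three zeros

We first restrict the ratio of the ordinates in a barrier of size two.

**Lemma 5.1.** *Let $p,p'$ be coprime positive integers. Let $X$ and $Y$ be real functions of the form $\Re(Ae^{ipt}+A'e^{ip't})$, where $A\neq0$ and $|A|\ge|A'|$ in the case of $X$. If $Y<0$ at every zero of $X$, then $p=1$ and $p'$ is even.*

*Proof.* If $p$ and $p'$ are both odd, then $t\mapsto t+\pi$ negates $X$ and $Y$, contrary to the hypothesis. So $p+p'$ is odd. The hypothesis survives small perturbations, so we may assume that
$$
X=\cos\theta_1+\lambda\cos\theta_2,\qquad0\le\lambda<1,
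$$
where $\theta_1-pt$ and $\theta_2-p't$ are constant. Regard $X$ and $Y$ as functions on the torus of all $(\theta_1,\theta_2)$. The points arising from real $t$ are those at which $\Phi=p'\theta_1-p\theta_2$ has a certain value $\Phi_0$ modulo $2\pi$.

On the closed curve $C$ given by $\theta_1=\arccos(-\lambda\cos\theta_2)$ we have $X=0$. On $C$, the quotient $Y/\sin\theta_1$ is an affine function of the point
$$
(\cos\theta_2,\sin\theta_2)\big/\sqrt{1-\lambda^2\cos^2\theta_2},
$$
which runs once around an ellipse. Hence $Y$ changes sign at most twice around $C$.

On the other hand, $\Phi$ changes by $-2\pi p$ around $C$. Where $\Phi\equiv\Phi_0$ we have $Y<0$. Where $\Phi\equiv\Phi_0+\pi$, translation by $(\pi,\pi)$ gives a zero of $X$ with $\Phi\equiv\Phi_0$, so $Y>0$. There are therefore at least $2p$ sign changes, and $p=1$. ∎

**Lemma 5.2.** *There is an absolute constant $\tau_0$ such that no triple listed in Theorem 1 has a barrier of size two with both ordinates greater than $\tau_0$.*

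*Proof.* The triple is a progression with $m=3$, or with $m=5$ and $a=\eta$, or with $m=7$ and $a=\eta g$. Suppose that such a barrier exists.

A character trivial on $H$ contributes equally to the three functions $M_{a_j}$. Any other character takes three non-collinear values, so its contribution alone passes through all six strict orderings. Hence both characters are non-trivial on $H$, and the two zeros have the same real part. We are thus in the situation of (1.3), with $r\ge1$. By Kronecker's theorem $r$ is rational.

Let $X,Y$ be the two consecutive differences of the main terms in (1.3) for the excluded ordering. They are periodic, so by (1.1) they are never simultaneously nonnegative. Rescale $t$ and apply Lemma 5.1 to $(X,Y)$ and to $(Y,X)$. It follows that $r$ is an even integer, and that the first harmonic has strictly the larger amplitude in both $X$ and $Y$. Moreover, the curve $(X,Y)$ avoids $0$ and has winding number $0$.

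As $\tau_0\to\infty$, this curve tends uniformly to the one defined by (1.2). Write $(\theta,\theta')=\frac{360}m(k,l)$ with $1\le|k|,|l|<m/2$. Conjugating both characters replaces $G_a(t)$ by $-G_a(-t)$, so in examining the limiting curve we may take $k>0$.

If $|\mu_1|,\mu_2<1$ in (4.3), then both are below $0.91$. The curve (4.3) then stays at a distance at least $0.09$ from $0$ and has winding number $1$. For large $\tau_0$ this is a contradiction. It disposes of $m=3$ and of all $r\ge6$.

If $(m,r,k,l)=(7,2,1,\pm3)$, then in both inner differences the second harmonic exceeds the first by the factor $1.12$. One of $X,Y$ is an inner difference up to sign, so this too is impossible.

The table lists all other cases. It is computed from Lemma 4.1 and (4.4), with $\varphi\equiv0$ for $m=5$ and $\varphi\equiv360(l-rk)/7$ for $m=7$.

| $m$ | $r$ | $(k,l)$ | $\Omega$ | $\lVert\psi\rVert$ | $w$ |
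|---|---|---|---|---|---|
| 5 | 2 | (1, 2) | 17.9 | 90 | 1 |
| 5 | 2 | (1, −2) | 65.3 | 90 | 1 |
| 7 | 2 | (3, 2) | 10.8 | 25.7 | 1 |
| 7 | 2 | (3, −2) | 46.0 | 51.4 | 1 |
| 7 | 2 | (1, 2) | −5.7 | 90 | 1 |
| 7 | 2 | (1, −2) | 122.8 | 64.3 | −1 |
| 7 | 4 | (1, 3) | 18.3 | 38.6 | 1 |
| 7 | 4 | (1, −3) | 57.4 | 90 | 1 |

Each of these finitely many curves avoids $0$ and has nonzero winding number. The same holds for $(X,Y)$ once $\tau_0$ is large, which is a contradiction. ∎

Together with Corollary 2.2, this gives $b(D)=3$ for the three families. None of our constructions repeats a pair $(\chi,\rho)$, so Theorem 1 is proved.

## 6. Realizing a barrier

We close with a construction in the spirit of those for Beurling primes with prescribed zeros, such as [DMV].

Assume ERH$_q$, including the case of the principal character. Let $\mathcal B=\{(\chi_j,\rho_j)\}$ be a system with $\max\Re\rho_j<c<1$. The weights
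$$
W(p)=p^{c-1}+2\Re\sum_j\overline{\chi_j}(p)\,p^{\rho_j-1}
$$
lie in $[0,1]$ for large $p$. So there is a set $E$ of primes whose counting function in each reduced class differs by $O(1)$ from the sum of $W(p)$ over that class. It has $O(x^c)$ members up to $x$. For non-principal $\chi$,
$$
\prod_{p\notin E}\Big(1-\frac{\chi(p)}{p^s}\Big)^{-1}=\frac{L(s,\chi)\,e^{R_\chi(s)}}{L(s+1-c,\chi)\prod_jL(s+1-\rho_j,\chi\overline{\chi_j})\,L(s+1-\overline{\rho_j},\chi\chi_j)},
$$
where $R_\chi$ is holomorphic for $\Re s>\frac12$. These Euler products therefore continue to $\Re s>\frac12$, and their zeros there with $\Im s\ge0$ are exactly the members of $\mathcal B$.

By partial summation,
$$
\phi(q)\,\#\{p\le x:\ p\equiv a \!\!\pmod q,\ p\notin E\}=f(1)-f(c)+M_a(x)+O(x^{1/2}\log x).
$$
If $\mathcal B$ is a barrier, then in the race among the primes outside $E$ one of the six orderings fails for all large $x$.
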